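\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\tr{\mathop{\rm tr}\nolimits}

\title{Jacobi's Last Multiplier and Lagrangians for Multidimensional
Systems with Velocity-dependent Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nucci and Leach ({\it J Math Phys} {\bf 49} (2008) 073517) showed that every
entry of the velocity Hessian of a Lagrangian is a Jacobi last multiplier when
the force is free of the velocities. We prove that for $n\ge2$ degrees of
freedom this conclusion holds if and only if the acceleration is affine in the
momenta with a skew coefficient matrix. For $n\ge3$ we also determine when it
holds up to a common factor. The latter class contains the dissipative systems
$\ddot q+\gamma(t,q)\dot q=f(t,q)$, for which we find an obstruction to the
existence of an analytic Lagrangian that involves $\gamma$ alone. Whatever the
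force, there is no such Lagrangian, even locally, if $n\ge2$ and $\gamma$ has a
nondegenerate critical point, or if $n\ge6$ and a level hypersurface of
$\gamma$ has nonzero Gauss--Kronecker curvature somewhere. We give explicit
Lagrangians for friction which is constant on parallel hyperplanes.
\end{abstract}

\section{Introduction}

A Jacobi last multiplier of the system
\begin{equation}
\ddot q=w(t,q,v),\qquad v=\dot q,\quad q\in\mathbb R^n, \label{sys}
\end{equation}
is a function $M$, here allowed to vanish, such that
\begin{equation}
\Gamma M+M\tr F=0,\qquad
\Gamma=\partial_t+v^i\partial_{q^i}+w^i\partial_{v^i},\quad
F=\frac{\partial w}{\partial v}. \label{jlm}
\end{equation}
For $n=1$ the nonvanishing multipliers are the functions $L_{vv}$, where $L$ is
a Lagrangian of (\ref{sys}). For general $n$ the determinant of the Hessian
$g=L_{vv}$ is a multiplier \cite{Jacobi,Whittaker}. Building on Rao \cite{Rao},
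Nucci and Leach \cite{NL} proved that each entry $g_{ij}$ is one too, provided
$w$ does not depend on $v$. They left dissipative systems open.

\medskip

The method has since been applied to single dissipative equations \cite{NT} and
to particular coupled systems \cite{GGK}. For velocity-independent forces Yip
and Cheung \cite{YC} obtained constraints on time-independent Hamiltonians in
every dimension and classified the resulting forces in the plane. Lagrangians
are known for classes of damped linear systems \cite{UC}, and Mestdag, Sarlet
and Crampin \cite{MSC} treated the different problem in which a dissipation
function may accompany the Lagrangian. Whether a given system has a Lagrangian
is governed by the Helmholtz conditions \cite{Sarlet}. Douglas \cite{Douglas}
analysed these for $n=2$, and for larger $n$ particular cases have been solved,
see \cite{DP}.

\medskip

In this paper we replace the sufficient condition of \cite{NL} by a necessary
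and sufficient one (Theorem \ref{t1}) and extend it to dissipation (Theorem
\ref{t2}). We then ask whether the damped systems
\begin{equation}
\ddot q+\gamma(t,q)\dot q=f(t,q), \label{damp}
\end{equation}
to which the extension applies, have Lagrangians at all. We eliminate both the
Lagrangian and the force from the Helmholtz conditions (Theorem \ref{t3}) and
deduce that for wide classes of friction coefficients no force makes
(\ref{damp}) variational (Theorem \ref{t4}). We know of no earlier obstruction
for (\ref{damp}) which covers all forces and all Hessians, of any signature and
any dependence on the velocities.

\section{Theoretical Development}

A Lagrangian of (\ref{sys}) means a function $L(t,q,v)$, defined on some
nonempty open set, with $\det g\ne0$ and with (\ref{sys}) as its
Euler--Lagrange equations. We put $p=L_v$, $H=p\cdot v-L$ and
$h=g^{-1}=H_{pp}$. In \S2.1 and \S2.2 the functions are smooth and the
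statements are local. Our starting point, the separation of the differentiated
equations of motion into symmetric and skew parts, is that of \cite{NL}. Yip
and Cheung \cite{YC} made the same separation in the momenta for
velocity-independent forces.

\subsection{The Entries as Multipliers}

Differentiation of $\Gamma p_i=L_{q^i}$ with respect to $v^j$ gives
\begin{equation}
\Gamma g_{ij}+(gF)_{ij}+L_{v^iq^j}-L_{v^jq^i}=0. \label{diff}
\end{equation}
We take the symmetric part and multiply by $h$ on both sides. Since
$Fh=\partial w/\partial p$, this yields, with
$\partial^i=\partial/\partial p_i$,
\begin{equation}
\partial^jw^i+\partial^iw^j=-2\,[h(\Gamma g)h]^{ij}. \label{strain}
\end{equation}
Contraction with $g$ gives
\begin{equation}
\tr F=-\tr(h\Gamma g)=-\Gamma\log|\det g|. \label{trace}
\end{equation}
If every $g_{ij}$ satisfies (\ref{jlm}), then $\Gamma g=-(\tr F)g$ and
(\ref{trace}) becomes $(n-1)\tr F=0$. For $n\ge2$ it follows that
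$\Gamma g=0$. Conversely $\Gamma g=0$ implies $\tr F=0$ and hence (\ref{jlm})
for every entry.

By (\ref{strain}), $\Gamma g=0$ exactly when $\partial^jw^i$ is skew. In that
case $\partial^k\partial^jw^i$ is skew in $i,j$ and symmetric in $j,k$, and so
vanishes. We have proved the following.

\begin{theorem}\label{t1}
Let $n\ge2$. All entries of the Hessian of a Lagrangian of (\ref{sys}) are
Jacobi last multipliers if and only if
\begin{equation}
w=e(t,q)+S(t,q)\,p,\qquad S^T=-S. \label{class1}
\end{equation}
The entries are then first integrals.
\end{theorem}

The result of \cite{NL} is the sufficiency in the case $S=0$.

\subsection{A Common Factor and Dissipation}

Suppose only that all the $\sigma g_{ij}$ are multipliers for some nonvanishing
function $\sigma$. Then $\Gamma g=\lambda g$ for a function $\lambda$.
Conversely, if $\Gamma g=\lambda g$, then (\ref{trace}) gives
$\tr F=-n\lambda$, and $\sigma=|\det g|^{1-1/n}$ has the required property. By
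(\ref{strain}) the condition is
\begin{equation}
\partial^jw^i+\partial^iw^j=-2\lambda h^{ij}. \label{conf}
\end{equation}
A symmetrised gradient $\varepsilon^{ij}$ obeys Saint-Venant's identity
\[
\partial^i\partial^k\varepsilon^{jl}+\partial^j\partial^l\varepsilon^{ik}
-\partial^i\partial^l\varepsilon^{jk}-\partial^j\partial^k\varepsilon^{il}=0 .
\]
For $\varepsilon^{ij}=\lambda\,\partial^i\partial^jH$ the third and fourth
derivatives of $H$ cancel. With $\lambda^{ik}=\partial^i\partial^k\lambda$
there remains
\[
\lambda^{ik}h^{jl}+\lambda^{jl}h^{ik}-\lambda^{il}h^{jk}-\lambda^{jk}h^{il}=0.
\]
Contraction with $g_{jl}$ gives
$(n-2)\lambda^{ik}+(g_{jl}\lambda^{jl})h^{ik}=0$, and a second contraction
gives $(n-1)g_{jl}\lambda^{jl}=0$. For $n\ge3$, therefore,
$\lambda=\gamma+b\cdot p$ with $\gamma$ and $b$ functions of $(t,q)$. For such
$\lambda$ the vector $Hb-\lambda v$ solves (\ref{conf}), because
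$v^i=\partial^iH$. The homogeneous equation was solved in \S2.1.

\begin{theorem}\label{t2}
Let $n\ge3$. The entries of the Hessian are Jacobi last multipliers up to a
common nonvanishing factor if and only if
\begin{equation}
w=e+Sp+Hb-(\gamma+b\cdot p)\,v, \label{class2}
\end{equation}
where the vectors $e$ and $b$, the skew matrix $S$ and the scalar $\gamma$
depend on $(t,q)$ only. For every $n$, (\ref{class2}) implies that the
functions $|\det g|^{1-1/n}g_{ij}$ are multipliers.
\end{theorem}

\subsection{An Obstruction Independent of the Force}

The case $S=0$, $b=0$ of (\ref{class2}) is the damped system (\ref{damp}). From
now on $L$, $f$ and $\gamma$ are real-analytic, and $\gamma$ is defined on
$I\times D$, with $I$ an interval and $D\subset\mathbb R^n$ open and connected.
We write $a$ for the covector $\partial\gamma/\partial q$ and $\gamma''$ for
the Hessian of $\gamma$ in $q$.

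We need two notions, both at a fixed time. We call $\gamma$ \emph{flat} if
$\gamma''(Y,Y)=0$ for $Y=a(A)B-a(B)A$ and all vectors $A$, $B$. This analytic
identity says that the regular level sets are locally hyperplanes. Next let
$\mathcal F$ be the span of the functions $a_i$ and $q^ja_i$, so that
$\dim\mathcal F\le n(n+1)$. For $q,q'$ in a ball put
\begin{equation}
K(q,q')=a_q(u)\,a_{q'}(u)\int_0^1\gamma(q+su)\,{\rm d}s,\qquad u=q'-q.
\label{K}
\end{equation}
We call a function of $(q,q')$ \emph{reducible} if it is a finite sum of
products $\varphi(q)\psi(q')$ of analytic functions, with at least one factor
of each product in $\mathcal F$. Expansion shows that $a_q(u)a_{q'}(u)$ is
reducible. Hence the reducibility of $K$ is unaffected when a constant is added
to $\gamma$. Both notions are affinely invariant.

Assume that (\ref{damp}) has a Lagrangian and that $\gamma$ fails to be flat at
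some time. We show that $K$ is reducible. We shrink the domain of $L$ whenever
convenient, so that in particular $a\ne0$, and we allow complex velocities.

\paragraph{The Helmholtz conditions.}
As $F$ is $-\gamma$ times the identity, (\ref{diff}) says that
$\Gamma g=\gamma g$ and that $L_{v^iq^j}$ is symmetric. Differentiation of
$\Gamma p_i=L_{q^i}$ with respect to $q^j$ then shows that $g\Phi$ is
symmetric, where
\[
\Phi A=PA-a(A)v,\qquad P=\partial f/\partial q .
\]
Consequently $g\Psi$ is also symmetric, where $\Psi=\Gamma\Phi$, that is
\begin{equation}
\Psi A=(P_t+v^iP_{q^i})A-a(A)(f-\gamma v)-\bigl[a_t(A)+\gamma''(v,A)\bigr]v.
\label{Psi}
\end{equation}
Let $C=L_{vvv}$. The derivative of $g(\Phi A,B)=g(A,\Phi B)$ along a velocity
direction $W$ is
\[
C(\Phi A,B,W)-a(A)g(B,W)=C(A,\Phi B,W)-a(B)g(A,W).
\]
Suppose that
\begin{equation}
v=(P-\mu)X,\quad a(X)=1,\qquad U=(P-\mu)Y,\quad a(Y)=0. \label{XY}
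\end{equation}
Then $\Phi X=\mu X$, and the choice $A=X$, $B=Y$ gives
\begin{equation}
C(X,U,\cdot)=-g(Y,\cdot). \label{key}
\end{equation}

\paragraph{The eigenvalues which move with the velocity.}
Let $N=\bigcap_{m\ge0}\ker aP^m$. We may take its codimension $k\ge1$ to be
constant. Put
\[
\xi(\mu)=a(\mu-P)^{-1},\qquad \chi(\mu)=1+\xi(\mu)v,
\]
so that $\det(\mu-\Phi)=\chi(\mu)\det(\mu-P)$. We have
$\xi(\mu)v=r(\mu)/\chi_0(\mu)$, where $\chi_0$ is the characteristic polynomial
of $P$ on $\mathbb C^n/N$ and $\deg r<k$. Moreover $r=0$ only for $v\in N$.
Thus $v$ modulo $N$ corresponds bijectively to the monic polynomial $\chi_0+r$
of degree $k$. This is the pole placement of control theory.

For generic $v$, then, $\chi$ has $k$ simple zeros $\mu_1,\dots,\mu_k$ outside
the spectrum of $P$. They are simple eigenvalues of $\Phi$, with right
eigenvectors $X_j=(P-\mu_j)^{-1}v$ and left eigenvectors $\xi_j=\xi(\mu_j)$,
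and
\[
a(X_j)=1,\qquad \xi_j(v)=-1,\qquad \xi_i(X_j)=\delta_{ij}\chi'(\mu_j).
\]
The $\xi_j$ form a basis of the annihilator of $N$, whence
$a=\sum_j\xi_j/\chi'(\mu_j)$. As $g\Phi$ is symmetric, $gX_j=\rho_j\xi_j$ with
$\rho_j\ne0$. Therefore
\begin{equation}
z:=ha=\sum_{j=1}^k\frac{X_j}{\rho_j\,\chi'(\mu_j)}. \label{z}
\end{equation}
Nothing has been assumed about the Jordan form of $P$ or the signature of $g$.

\paragraph{Each $\rho_j$ is a rational function of $\mu_j$.}
Fix $(t,q)$ and $j$, and drop the index. By (\ref{XY}) the pair $(\mu,X)$, with
$a(X)=1$, is a system of local coordinates on velocity space. A change of $X$
by $Y$ changes $v$ by $U$, so (\ref{key}) shows that $gX$ is independent of
$X$. Hence $\rho$ depends on $v$ only through $\mu$.

With $X$ and $Y$ fixed we have $\partial_\mu v=-X$ and $\partial_\mu U=-Y$, so
(\ref{key}) also shows that $gU$ is independent of $\mu$. The same is true of
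$g(U,v)$, because $g(U,X)=\rho\,\xi(U)=-\rho\,a(Y)=0$. It follows from
(\ref{Psi}) that $g(U,\Psi X)$ is affine in $\mu$. By symmetry it equals
$\rho\,\theta$, where
\[
\theta=\xi(\Psi U)=\xi\bigl[(P_t+v^iP_{q^i})U-a(U)f\bigr]
-\gamma a(U)+a_t(U)+\gamma''(v,U).
\]
This function is rational in $\mu$ and affine in $X$. Thus $\rho\,\theta$ is
affine in $\mu$ for every $X$ with $a(X)=1$. Since $\xi=O(1/\mu)$,
\[
\theta=\mu^2\gamma''(X,Y)+O(\mu),\qquad\mu\to\infty .
\]
As $\gamma$ is not flat, we can choose $X$ and $Y$, analytic in $(t,q)$, with
$\gamma''(X,Y)\ne0$. With this choice
\begin{equation}
\rho_j=\frac{\alpha_j+\beta_j\mu_j}{\theta(\mu_j)}, \label{rho}
\end{equation}
where $\alpha_j$ and $\beta_j$ are analytic in $(t,q)$ and not both zero.

\paragraph{An identity between two points of a solution.}
Let the subscripts $0$ and $1$ on $a$ and $z$ denote values at the times $t$
and $t+\tau$ along a solution, and put $E=\exp\int_t^{t+\tau}\gamma$. From
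$\Gamma g=\gamma g$ we see that $Eh$ is a constant symmetric matrix. Hence
\begin{equation}
a_1(z_0)=E\,a_0(z_1). \label{two}
\end{equation}
We claim that (\ref{two}) persists at velocities outside the domain of $L$ if
$z$ is defined there by (\ref{z}) and (\ref{rho}), with any numbering of the
zeros. Indeed $z$ and the $\Gamma\mu_j$ are rational in
$(v,\mu_1,\dots,\mu_k)$. So is every Taylor coefficient in $\tau$ of the
difference of the two sides of (\ref{two}). At fixed $(t,q)$ the velocities
together with their numbered zeros form an affine space, with the $\mu_j$ and
the component of $v$ along $N$ as coordinates. The Taylor coefficients vanish
on an open subset of this space and therefore identically.

\paragraph{Large velocities.}
Put $v=\nu/\epsilon$, with $\nu$ real and generic, and let $\epsilon\to0$. One
zero of $\chi$, which we number $\mu_1$, is asymptotic to $-a(v)$. The others
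tend to the $k-1$ zeros of $\xi(\mu)\nu$. For generic $\nu$ these are simple
and avoid the eigenvalues of $P$ and the zeros of the numerators and
denominator in (\ref{rho}). The terms of (\ref{z}) with $j\ge2$ are then
analytic at $\epsilon=0$, as is $\epsilon\mu_1$.

For $\mu=\mu_1$ the expansion $\chi=1+a(v)/\mu+a(Pv)/\mu^2+\cdots$ gives
\begin{gather*}
\mu+\frac{a(Pv)}{\mu}=-a(v)+O(\epsilon),\qquad
\mu\chi'(\mu)=1-\frac{a(Pv)}{\mu^2}+O(\epsilon^2),\\
-\mu X_1=v+\frac{Pv}{\mu}+O(\epsilon).
\end{gather*}
We may suppose that $\beta_1$ vanishes either identically or nowhere. In the
first case $1/\rho_1$ grows as $\mu^2$ and
\begin{equation}
z=\phi\,a(v)^2v+O(\epsilon^{-2}). \label{z2}
\end{equation}
In the second case $1/\rho_1=\phi\,(\mu+\kappa)+O(1/\mu)$ and
\begin{equation}
z=\phi\,a(v)v+Bv+O(1),\qquad B=-\phi\,(P+\kappa). \label{z1}
\end{equation}
Here $\phi\ne0$ and $\kappa$ are analytic functions of $(t,q)$, possibly
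complex.

Now put $\tau=\epsilon s$. Equation (\ref{damp}) becomes
$(Eq_s)_s=\epsilon^2Ef$, so that
\[
\epsilon v=\nu/E+O(\epsilon^2),\qquad
E=1+\epsilon\int_0^s\gamma(t,q+s'\nu)\,{\rm d}s'+O(\epsilon^2)
\]
along the solution, which tends to the line $q+s\nu$.

In the case (\ref{z2}) the leading order of (\ref{two}) says that
$\phi\,a(\nu)$ is constant on this line. Thus
$\phi_q(\nu)a(\nu)+\phi\,\gamma''(\nu,\nu)=0$ for generic $\nu$, and hence for
all $\nu$. This makes $\gamma$ flat, contrary to assumption.

In the case (\ref{z1}), equation (\ref{two}) reads
\[
a_0(\nu)a_1(\nu)\Bigl(\frac{\phi_1}{E}-\phi_0\Bigr)
=\epsilon\bigl[a_1(B_0\nu)-a_0(B_1\nu)\bigr]+O(\epsilon^2).
\]
At $\epsilon=0$ we find that $\phi$ depends on $t$ only. The terms of order
$\epsilon$, multiplied by $s$, give
\[
\phi\,K(q,q')=\dot\phi\,a_q(u)a_{q'}(u)
-a_{q'}\bigl(B(q)u\bigr)+a_q\bigl(B(q')u\bigr)
\]
for $u=s\nu$, and so by analyticity for all $q,q'$ in a small ball. Each term
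on the right is reducible, and hence so is $K$.

Finally, choose points $q_i$ of that ball and a basis $\varphi_i$ of
$\mathcal F$ with $\varphi_i(q_j)=\delta_{ij}$, and put
$\Pi\psi=\sum_i\psi(q_i)\varphi_i$. Reducibility is equivalent to the analytic
identity $(1-\Pi)\otimes(1-\Pi)K=0$. It therefore passes from a ball to every
larger ball in $D$, and by a chain of overlapping balls to every ball in $D$.
This completes the proof of the following.

\begin{theorem}\label{t3}
If (\ref{damp}) has an analytic Lagrangian for some analytic force $f$, then
either $\gamma(t,\cdot)$ is flat for every $t$, or there is an interval of
times for which the function (\ref{K}) is reducible on every ball in $D$.
\end{theorem}

\subsection{The Geometry of the Friction}

We now show that both alternatives of Theorem \ref{t3} fail for three classes
of functions. The time is fixed and $n\ge2$.

\paragraph{Polynomials.}
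First let $\gamma$ be a form of degree $d\ge2$. Let $T_i$ be its polarisation
with $i$ arguments equal to $q'$ and the rest equal to $q$. Then
\[
K=\frac{d^2}{d+1}(T_1-T_0)(T_d-T_{d-1})(T_0+T_1+\dots+T_d),
\]
and the part of degree $2d-1$ in $q$ and $d+1$ in $q'$ is
\begin{equation}
\frac{d^2}{d+1}\,T_{d-1}\,(T_0T_2-T_1^2). \label{polar}
\end{equation}
If this vanishes, then $T_1=0$ implies $T_2=0$ wherever $\gamma\ne0$, so the
form is flat. A nonzero flat form is constant on a piece of some hyperplane
$\ell=1$, and is therefore a multiple of $\ell^d$.

Now let $\gamma$ be any polynomial of degree $d\ge2$. The elements of
$\mathcal F$ have degree at most $d$. If $K$ is reducible, it has no terms of
degree above $d$ in both variables, so (\ref{polar}) vanishes for the leading
form. If $\gamma$ is flat, so is its leading form. In either case the leading
form is a multiple of a power of a linear form.

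\paragraph{A bilinear form.}
For a nondegenerate quadratic form $Q(y)$ in $m\ge2$ variables, (\ref{polar})
is a nonzero multiple of $\Omega=T_1^3-T_0T_1T_2$. We regard $\Omega$ as a
symmetric bilinear form on the $\binom{m+2}{3}$-dimensional space of
homogeneous third-order operators with constant coefficients.

Take $Q=|y|^2$. The kernel $(y\cdot y')^3$ is positive definite and
rotationally invariant, and the cubics are the direct sum of the harmonic
cubics and the span of the $|y|^2y_i$. Hence
\[
(y\cdot y')^3=\sum_\alpha Z_\alpha(y)Z_\alpha(y')
+c\,|y|^2|y'|^2\,y\cdot y'
\]
for a basis $Z_\alpha$ of the harmonic cubics. The Laplacian in $y$ gives
$c=3/(m+2)<1$. Thus $\Omega$ is nondegenerate and has exactly $m$ negative
squares. Nondegeneracy follows for every $Q$ by a complex change of variables.
Consequently a real subspace $\Lambda$ on which $\Omega$ vanishes satisfies
\begin{equation}
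\dim\Lambda\le\tfrac12\tbinom{m+2}{3},\qquad\text{and}\qquad
\dim\Lambda\le m\ \text{ if $Q$ is definite.} \label{iso}
\end{equation}

\paragraph{A nondegenerate critical point.}
Place the point at the origin and subtract a constant, so that
$\gamma=Q(q)+O(|q|^3)$. Then $\gamma$ is not flat, since $Q$ is not. Suppose
that $K$ is reducible.

Let $\Lambda$ consist of the linear combinations of derivatives at the origin,
of orders one to three, which annihilate $\mathcal F$. Then
\[
\dim\Lambda\ge n+\tbinom{n+1}{2}+\tbinom{n+2}{3}-n(n+1)
=\tbinom{n+2}{3}-\tbinom n2 .
\]
The lowest terms of the $a_i$ and $q^ja_i$ span all linear and quadratic forms,
so an element of $\Lambda$ is determined by its third-order part. Any two
elements, applied in $q$ and in $q'$, annihilate the reducible function $K$.
Since $K$ begins with terms of degree six, which are those arising from $Q$,
the form $\Omega$ vanishes on these third-order parts. Now (\ref{iso}) with
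$m=n$ gives $\binom{n+2}{3}\le n(n-1)$. This is $n^2-3n+8\le0$, which is false.

\paragraph{A curved level hypersurface.}
Let $m=n-1\ge2$, and suppose that a level hypersurface has a nondegenerate
second fundamental form at a regular point. Then $\gamma$ is not flat. Use
affine coordinates $(x,y)\in\mathbb R\times\mathbb R^m$ centred at the point,
and give $x$ weight two and $y$ weight one. Up to a constant we may take
\[
\gamma=x+Q(y)+\text{terms of weight at least three},
\]
with $Q$ proportional to the second fundamental form. Let $\Lambda$ consist of
the combinations of derivatives at the origin, of weights zero to three, which
annihilate $\mathcal F$. Then
\[
\dim\Lambda\ge2+2m+\tbinom{m+1}{2}+\tbinom{m+2}{3}-(m+1)(m+2)
=\tbinom{m+1}{3}.
\]
The lowest terms of $\gamma_x$, $y_i\gamma_x$, $x\gamma_x$, $y_i\gamma_{y_j}$
and $x\gamma_{y_j}$ span all monomials of weight at most three except the
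cubics in $y$. So an element of $\Lambda$ is determined by its part of weight
three, and this part is a third-order operator in $y$ alone.

The function $K$ begins with terms of weight six, and at $x=x'=0$ these are the
terms arising from $Q$. If $K$ is reducible, $\Omega$ therefore vanishes on
$\Lambda$. The first inequality of (\ref{iso}) gives $2(m-1)\le m+2$, that is
$n\le5$. For definite $Q$ the second gives $m^2-1\le6$, that is $n\le3$.

\medskip

Together with Theorem \ref{t3} these calculations prove our main result on
dissipative systems.

\begin{theorem}\label{t4}
Let $n\ge2$, and suppose that for each $t$ the analytic function
$\gamma(t,\cdot)$ has one of the following properties.
\begin{enumerate}
\item[(a)] It has a nondegenerate critical point in $D$.
\item[(b)] At some regular point the second fundamental form of its level
hypersurface is nondegenerate and $n\ge6$, or is definite and $n\ge4$.
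\item[(c)] It is a polynomial whose leading form is not a multiple of a power
of a linear form.
\end{enumerate}
Then, for every analytic force $f$, the system (\ref{damp}) has no analytic
Lagrangian on any open subset of $(t,q,v)$-space.
\end{theorem}

A compact hypersurface has a definite second fundamental form at its farthest
point from the origin. For $n\ge4$, therefore, (b) covers every $\gamma$ with a
strict local extremum, however degenerate, and every $\gamma$ on $\mathbb R^n$
which tends to infinity with $|q|$.

The theorem remains true when a linear damping or gyroscopic term $A(t)\dot q$,
with $A$ any analytic matrix, is added to the left side of (\ref{damp}). The
substitution $q=R(t)\tilde q$ with $2\dot R+AR=0$ removes that term and
preserves (a), (b) and (c).

\section{Examples: Coupled and damped oscillators}

\subsection{Forces Nonlinear in the Velocities}

Split the coordinates into two groups, $q=(x,y)$, and take
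\[
L=\tfrac12|\dot x|^2-V(t,x)+R\bigl(\dot y+A(x)\bigr),
\]
where $V$ and the map $A$ are arbitrary and $R$ has a nonsingular Hessian. The
equations of motion are
\[
\ddot x=-\nabla V+(A')^T\,\nabla R(\dot y+A),\qquad \ddot y=-A'\dot x .
\]
As $p=(\dot x,\nabla R)$, they have the form (\ref{class1}). Thus for every
$n\ge2$ Theorem \ref{t1} applies to forces which depend on the velocities
through an arbitrary function.

The term $b$ of (\ref{class2}) occurs for $L=\frac12{\rm e}^{\psi(q)}|v|^2$,
where $b={\rm e}^{-\psi}\nabla\psi$. The restriction $n\ge3$ in Theorem
\ref{t2} is necessary. For $n=2$ the Lagrangian $L=\dot y/\dot x-x\dot y$ gives
$\ddot q=-\dot x^2\dot q$. Its Hessian is independent of position and
homogeneous of degree $-2$ in the velocities. Hence $\Gamma g=\lambda g$ with
$\lambda=2\dot x^2=2/(p_y+x)^2$, which is not affine in the momenta.

\subsection{A Dearth of Lagrangians}

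Consider the van der Pol system
\[
\ddot q+c\,(|q|^2-1)\dot q=f(t,q),\qquad c\ne0 .
\]
For $n=1$ every nonvanishing multiplier yields a local Lagrangian. For $n\ge2$
local multipliers still exist, since (\ref{jlm}) can be integrated along the
flow. Nevertheless Theorem \ref{t4}(a) shows that no analytic choice of
restoring force, coupling or external forcing gives the system an analytic
Lagrangian.

\subsection{Stratified Friction}

Some hypothesis on the level sets is needed in Theorem \ref{t4}. Suppose that
at each time $\gamma$ depends on a single linear form in $q$. In a suitable
basis we may write locally
\[
\gamma=G_s(t,s),\qquad s=\sum_iu_i,\qquad u_i=q_i/r_i(t).
\]
On the region $\dot u_i>0$ consider
\begin{equation}
L=\sum_i\dot u_i\log\bigl(r_i^2\dot u_i\bigr)-G\Bigl(t,\sum_iu_i\Bigr),
\label{volt}
\end{equation}
whose kinetic term is of the type used by Volterra in population dynamics
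\cite{Volterra}. The Hessian is positive definite. The Euler--Lagrange
equations are $\ddot u_i/\dot u_i+2\dot r_i/r_i=-\gamma$, that is
\[
\ddot q_i+\gamma\dot q_i=\frac{\ddot r_i+\gamma\dot r_i}{r_i}\,q_i .
\]
So every stratified friction is variational for some force, in every dimension.
For instance $r_i={\rm e}^{\kappa t}$ gives the autonomous system
$\ddot q+\gamma\dot q=\kappa(\kappa+\gamma)q$, with $\gamma$ any function of
$q_1+\dots+q_n$. With Theorem \ref{t4}(c) we conclude that a homogeneous
polynomial $\gamma$ is variational for some force if and only if it is a
multiple of a power of a linear form.

The restriction on the velocities in (\ref{volt}) cannot be avoided by a
positive definite Lagrangian. Suppose that $n\ge2$ and that $g>0$ for all real
$v$ at a point where $a\ne0$. Then $\Phi$ has a real spectrum for all real $v$,
and pole placement forces $k=1$. So $N\ne0$, and $N$ contains a real
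eigenvector $Y$ of $P$, with eigenvalue $\mu$ say. At $v=(P-\mu)X$ we have
$U=0$, and (\ref{key}) gives $gY=0$, a contradiction.

\section{Discussion}

Theorems \ref{t1} and \ref{t2} give the exact extent of the relation between
last multipliers and the entries of the Hessian. The class (\ref{class1}) has
some structure of its own. In it $\Gamma g=0$ and $F=Sg$, so that for $n=2$ and
$S^{12}=1$ equation (\ref{diff}) becomes
\[
L_{v^1q^2}-L_{v^2q^1}+L_{v^1v^1}L_{v^2v^2}-L_{v^1v^2}^2=0,
\]
which is Pleba\'nski's second heavenly equation \cite{Plebanski}.

For the damped systems (\ref{damp}) the relation survives with a common factor,
but the abundance of Lagrangians known for one degree of freedom does not. For
$n\ge6$ an analytic Lagrangian can exist only if the level hypersurfaces of the
friction have zero Gauss--Kronecker curvature at the times concerned. We have
not classified the friction coefficients which escape Theorem \ref{t4}, nor all
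the forces compatible with a stratified one. In particular we do not know
whether the level sets must always be parallel hyperplanes.

\end{document}
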